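# Senders and determiners for asymmetric tuples of 2-connected graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramsey graphs with prescribed properties are often assembled from gadgets called senders and determiners. Boyadzhiyska and Lesgourgues call a tuple $(H_1,\dots,H_q)$ *distinguishable* if the most restrictive gadgets that its symmetries permit exist and are safe. They proved that tuples of cliques are distinguishable and conjectured the same for 3-connected graphs. We prove this conjecture. More generally, we determine exactly which tuples of 2-connected graphs are distinguishable. The criterion is a finite condition on each $H_i$ separately. It holds for all cycles and all 2-connected chordal graphs, but not for all 2-connected graphs.

## 1. Introduction

Let $\mathcal T=(H_1,\dots,H_q)$ be a tuple of graphs. A $q$-coloring of the edges of a graph is *free* if for no $i$ it contains a copy of $H_i$ in color $i$. A graph without a free coloring is *$q$-Ramsey* for $\mathcal T$. Much of what is known about minimal Ramsey graphs rests on two gadgets. *Senders*, due to Burr, Erdős, and Lovász [4], force two edges to have equal colors, or different colors, in every free coloring. *Determiners*, due to Burr, Faudree, and Schelp [5], restrict the color of one edge. Applications require *safe* gadgets, which can be attached to another graph without creating forbidden copies.

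Burr, Nešetřil, and Rödl [6] constructed these gadgets for pairs of 3-connected graphs. For symmetric tuples $(H,\dots,H)$, senders were found by Rödl and Siggers [11] when $H$ is 3-connected and by Siggers [12] when $H$ is a cycle. Certain asymmetric tuples involving cycles were treated in [2, 13], and related gadgets appear in complexity theory [1]. Boyadzhiyska and Lesgourgues [3, Theorem 2.9] showed that every tuple of cliques on at least three vertices is *distinguishable* (Definition 2.1). They conjectured that this holds whenever each $H_i$ is 3-connected or a triangle [3, Conjecture 5.3].

We settle the question for all tuples of 2-connected graphs.

### 1.1. Distinguishable tuples

Call an edge $xy$ of a graph $H$ *neutral* if the following holds: whenever $u,v$ are distinct nonadjacent vertices of an $H$-free graph $G$, gluing a copy of $H-xy$ to $G$ with $x=u$ and $y=v$ gives an $H$-free graph.

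**Theorem 1.1.** *Let $q\ge2$. A tuple $(H_1,\dots,H_q)$ of 2-connected graphs is distinguishable if and only if every $H_i$ has a neutral edge.*

Neutrality can be read off from the 2-vertex cuts of $H$ (Lemma 3.1). Recall that $H$ is *strictly 2-balanced* if, among its subgraphs $F$ with at least three vertices, $H$ alone maximizes $(e(F)-1)/(v(F)-2)$.

**Theorem 1.2.**

1. *Let $H$ be 2-connected. If every 2-vertex cut of $H$ spans an edge, or if $H$ is strictly 2-balanced, then all edges of $H$ are neutral.*
2. *There is a 2-connected series-parallel graph on 17 vertices without a neutral edge.*

Thus any tuple made up of 3-connected graphs, cycles, and 2-connected chordal graphs is distinguishable. In particular, the conjecture of Boyadzhiyska and Lesgourgues is true. By the second part, it becomes false if "3-connected" is replaced by "2-connected".

### 1.2. Prescribing a coloring

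A *symmetry* of $\mathcal T$ is a permutation $\pi$ of $[q]$ with $H_{\pi(i)}\cong H_i$ for all $i$. Symmetries map free colorings to free colorings. Up to this ambiguity, any free coloring can be enforced.

**Theorem 1.3.** *Suppose that each $H_i$ is 2-connected and has a neutral edge, and let $\varphi$ be a free coloring of a graph $G$. Then $G$ is an induced subgraph of a graph whose free colorings induce on $G$ exactly the colorings $\pi\circ\varphi$, where $\pi$ is a symmetry.*

**Organization of the paper.** Section 2 contains the definitions, two cited tools, and our main technical result, Theorem 2.4. Section 3 derives the three theorems above from it, and Section 4 proves it.

## 2. Preliminaries

A *colored graph* is a graph with a fixed edge-coloring, always denoted by $\varphi$. It is *free* if $\varphi$ is free. The color of an edge refers to $\varphi$ unless we are discussing another coloring $\psi$ of the same graph.

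**Definition 2.1** ([3]). Let $\emptyset\ne X\subseteq[q]$.

- An *$X$-determiner* is a graph with a signal edge whose colors in free colorings are exactly the elements of $X$.
- A *positive* (*negative*) *$X$-sender* is a graph with two signal edges whose pairs of colors in free colorings are exactly the pairs of equal (distinct) elements of $X$.
- Such a gadget is *safe* if each permitted coloring of its signal edges extends to a free coloring $\varphi$ with the following property. Whenever the signal edges are identified with edges of another graph $G$, every coloring of the result that extends $\varphi$ and is free on $G$ is free.
- Put $X_i=\{j:H_j\cong H_i\}$. The tuple $\mathcal T$ is *distinguishable* if for every $i$ there is a safe $X_i$-determiner and, when $|X_i|>1$, there are safe positive and negative $X_i$-senders.

We use two results on hypergraphs. Girth refers to Berge cycles, and a hypergraph is *linear* if any two hyperedges share at most one vertex.

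**Theorem 2.2** (Erdős and Hajnal [7]). *For every $k\ge2$ there are $k$-uniform hypergraphs whose girth and chromatic number are both arbitrarily large.*

A set of copies of a linear hypergraph is a *forest of copies* if it can be ordered so that each copy meets the union of its predecessors in at most one vertex, or exactly in a hyperedge that it shares with a predecessor.

**Theorem 2.3** (Reiher and Rödl [9, Theorem 1.7]). *For every linear uniform hypergraph $\mathcal F$ and all $r,m$, there is a linear hypergraph with a system $\mathscr H$ of induced copies of $\mathcal F$ such that:*

- *every $r$-coloring of the hyperedges makes some member of $\mathscr H$ monochromatic;*
- *every $\mathscr N\subseteq\mathscr H$ with $2\le|\mathscr N|\le m$ becomes a forest of copies after adding at most $|\mathscr N|-2$ members of $\mathscr H$.*

In particular, two members meet in at most one vertex or in a common hyperedge. We always discard vertices and hyperedges lying in no member.

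We can now state our main technical result.

**Theorem 2.4.** *Let $q\ge1$, and suppose that each of $H_1,\dots,H_q$ is 2-connected and has a neutral edge. For every colored matching $M$ and every $d\ge3$ there is a colored graph $\Gamma\supseteq M$ such that:*

- **(F1)** *distinct edges of $M$ are at distance at least $d$;*
- **(F2)** *for every free coloring $\psi$ of $\Gamma$ there is a symmetry $\pi$ with $\psi=\pi\circ\varphi$ on $M$;*
- **(F3)** *identifying the edges of $M$ with distinct edges of the same colors in any free colored graph gives a free colored graph.*

**Remark 2.5.** If $d\ge\max_i v(H_i)$, then a copy of $H_i$ in $\Gamma$ meets at most one edge of $M$, so it survives the identification in (F3). Hence (F2) also holds for free colorings of the resulting graph.

## 3. Applications of Theorem 2.4

Throughout this section we assume Theorem 2.4.

### 3.1. Distinguishable tuples

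*Proof of Theorem 1.1.* Suppose that each $H_i$ has a neutral edge. Apply Theorem 2.4 with $M$ consisting of one edge of color $i$, two edges of color $i$, or two edges with distinct colors from $X_i$. By (F2), only permitted colorings occur on $M$. Every permitted coloring of $M$ is induced by $\pi\circ\varphi$ for some symmetry $\pi$, and $\pi\circ\varphi$ also satisfies (F3). So we obtain a safe determiner and safe positive and negative senders.

Conversely, let $\mathcal T$ be distinguishable and fix $j$. If some $H_i$ is not isomorphic to $H_j$, take a safe $X_i$-determiner with signal edge $e$. Otherwise take a safe negative $[q]$-sender with signal edges $e,f$. Choose a coloring $\varphi$ witnessing safety, with $\varphi(f)=j$ in the second case. Then $\varphi(e)\ne j$, and recoloring $e$ with $j$ destroys freeness. So for some edge $xy$ of $H_j$, the gadget contains a copy of $H_j-xy$ in color $j$ with $x,y$ at the ends of $e$.

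Suppose that $xy$ is not neutral, as witnessed by $G,u,v$. Color $G$ with $j$ and add the edge $uv$ in color $\varphi(e)$. In the second case, also add an isolated or pendant edge of color $j$ that meets $uv$ as $f$ meets $e$. This colored graph is free, but attaching the gadget creates a copy of $H_j$ in color $j$. This contradicts safety. ∎

**Lemma 3.1.** *An edge $xy$ of a 2-connected graph $H$ fails to be neutral if and only if $H=A\cup B$, where $A$ and $B$ have at least three vertices each, they share exactly two vertices $a,b$, the pair $ab$ is not an edge of $H$, and some embedding of $B$ into $H-xy$ maps $\{a,b\}$ onto $\{x,y\}$.*

*Proof.* Given such a decomposition, the $H$-free graph $A$ with the vertices $a,b$ shows that $xy$ is not neutral. Conversely, suppose that gluing $H-xy$ to an $H$-free graph $G$ at nonadjacent vertices $u,v$ creates a copy of $H$. This copy has vertices other than $u,v$ on both sides. Being 2-connected, it contains $u$ and $v$, and its two parts give $A$ and $B$. ∎

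*Proof of Theorem 1.2.* If every 2-vertex cut spans an edge, no decomposition as in Lemma 3.1 exists. Now let $H$ be strictly 2-balanced, put $\rho=(e(H)-1)/(v(H)-2)$, and suppose that one exists. Both $A$ and $B+ab$ are isomorphic to proper subgraphs of $H$, so
$$e(H)-1=(e(A)-1)+(e(B+ab)-1)<\rho\,(v(A)-2)+\rho\,(v(B)-2)=\rho\,(v(H)-2),$$
a contradiction.

For the second part, a word in the letters $\mathsf e$ and $\triangle$ denotes the chain obtained by joining edges and triangles in series. Each chain has two end vertices. Let $H$ be the parallel composition of
$$\mathsf{ee},\qquad \triangle\triangle,\qquad \mathsf e\triangle\triangle,\qquad \triangle\triangle\triangle\triangle .$$
This graph is 2-connected and has $2+1+3+4+7=17$ vertices. The two common ends are nonadjacent, so each chain can serve as $B$ in Lemma 3.1. Let $xy$ be any edge.

- If $xy$ lies in a triangle, then $H-xy$ contains $\mathsf{ee}$ between $x$ and $y$.
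- If $xy$ lies in the first chain, the other edge of that chain and the second chain form $\mathsf e\triangle\triangle$ between $x$ and $y$.
- If $xy$ is the first edge of the third chain, the rest of that chain and the second chain form $\triangle\triangle\triangle\triangle$ between $x$ and $y$.

Hence no edge is neutral. ∎

### 3.2. Prescribing a coloring

*Proof of Theorem 1.3.* Let $M$ have one edge of color $\varphi(e)$ for every $e\in E(G)$. Take $\Gamma$ with $d=\max_i v(H_i)$ and identify the edges of $M$ with the corresponding edges of $G$. The claim follows from (F1), (F3), and Remark 2.5. ∎

## 4. Proof of Theorem 2.4

As in [3], we use induction on the number of colors. For $q=1$ take $\Gamma=M$. From now on let $q\ge2$ and assume the theorem for shorter tuples. Put $n=\max_i v(H_i)$, and call a graph *small* if it has at most $n$ vertices.

We single out a color, say $q$, whose graph is hardest to decompose along vertices and edges. The induction hypothesis supplies gadgets that work as long as color $q$ is not used on them. To keep this color away, we place their edges in copies of $H_q$ whose remaining edges are known to receive color $q$. We do this twice, using two ways of splitting $H_q$ (Section 4.1). The first prevents the auxiliary edges from forming short cycles of color $q$ with the original graph. The second makes them sparse enough to be fed into Theorem 2.3. This forces the desired coloring in one of many copies of a given graph (Sections 4.2 and 4.3). Section 4.4 passes from many copies to one.

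### 4.1. Splitting the forbidden graphs

A graph is a *tree of pieces* if it comes with a tree-decomposition in which any two bags share at most one vertex or exactly the two ends of an edge. The *pieces* are the subgraphs induced by the bags. An edge lying in two pieces is *shared*. Facts similar to the next lemma appear in [10, Section 2].

**Lemma 4.1.** *In a tree of pieces, the following hold.*

1. *Every cycle can be cut along noncrossing chords, all of them shared edges, into cycles lying in pairwise different pieces.*
2. *A 2-connected subgraph that lies in no piece contains a cycle that lies in no piece.*

*Proof.* We use induction on the number of pieces. Let $P$ be a leaf piece and $X$ the union of the others. A subgraph contained in neither $P$ nor $X$ has a vertex in $P-X$ and a vertex in $X-P$. If it is a cycle, then $P\cap X$ is a chord that cuts it into a cycle in $P$ and a cycle in $X$. If it is 2-connected, it has a cycle through these two vertices. ∎

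We call the cycles in part 1 *cells*. If at least one chord is used, then there are at least two *end cells*, that is, cells containing exactly one chord.

A *marked graph* is a graph whose edges are declared *real* or *virtual*. When no marking is specified, all edges are real.

**Definition 4.2.** Let $t\ge1$ and $s\ge2$. A *$(t,s)$-frame* is a marked tree of complete pieces in which every piece with more than $t$ real edges, called an *atom*, satisfies the following:

- it has at most $s$ vertices, and all its edges are real;
- any other piece sharing an edge with it has no further real edge.

A *$t$-frame* is a $(t,2)$-frame, that is, a frame without atoms. A marked graph is *$(t,s)$-thin* (*$t$-thin*) if each of its small subgraphs embeds, with its marking, into a $(t,s)$-frame ($t$-frame).

The next observation is immediate from the definition.

**Observation 4.3.** *Let $X$ be a marked tree of pieces, each embedded into a $(t,s)$-frame. Suppose that whenever a shared edge lies in an atom of one of these frames, all other pieces containing that edge are embedded into 1-frames. Then gluing the frames in the same way as the pieces gives a $(t,s)$-frame that contains $X$ and has the same atoms.*

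We also note that
$$\text{every cycle in a 1-frame has at least two virtual edges.}\tag{1}$$
This is clear for a cycle within one piece. Otherwise, each of two end cells contains at least two edges of the cycle, at most one of which is real.

So no $H_j$ is 1-thin. On the other hand, using a single piece, $H_j$ is $e(H_j)$-thin, and it is $(t,n)$-thin for every $t$. We may therefore fix the following for the rest of the proof.

- Let $t\ge1$ be largest such that some $H_j$ is not $t$-thin, and let $L$ be the set of all such $j$.
- Let $s\ge2$ be largest such that some $H_j$ is not $(t,s)$-thin.
- Among the graphs $H_j$ that are not $(t,s)$-thin, let $H_q$ have the most edges, renumbering if necessary.

Then $q\in L$. Since thinness passes to subgraphs,
$$H_q\subseteq H_j\quad\text{implies}\quad H_j\cong H_q.\tag{2}$$

**Lemma 4.4.** *For every $j\in[q]$ the following hold.*

1. *There is a set $T_j\subseteq E(H_j)$, empty if $j\notin L$, such that $H_j$ is 1-thin when exactly the edges in $T_j$ are real, and $t$-thin when exactly the other edges are real.*
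2. *There is an independent set $Z_j\subseteq V(H_j)$ such that the set $U_j$ of edges meeting $Z_j$ is a forest and $H_j-Z_j$ is $(t,s)$-thin.*

By (1), every cycle of $H_j$ has at least two edges outside $T_j$. In particular, $T_j$ is a forest.

*Proof.* For part 1, take $T_j=\emptyset$ if $j\notin L$. Otherwise embed $H_j$ into a $(t+1)$-frame, root the decomposition tree, and process the pieces from the root downwards. If the current piece has $t+1$ real edges and none has been selected, select one that is not in the parent piece. This is possible because $t+1\ge2$. In the end each piece has at most one selected edge and at most $t$ other real edges. Let $T_j$ consist of the selected edges of $H_j$.

For part 2, embed $H_j$ into a $(t,s+1)$-frame and process the pieces in the same way, starting with $Z=\emptyset$. If the current piece is an atom with no vertex in $Z$, add to $Z$ one of its vertices outside the parent piece. In the end every piece has at most one vertex in $Z$, and every atom has exactly one. Thus $Z$ is independent, and deleting it leaves a $(t,s)$-frame. Put $Z_j=Z\cap V(H_j)$.

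It remains to exclude a cycle $C$ of real edges that alternates between $Z$ and its complement. The *home* of a vertex is the piece nearest to the root that contains it. Distinct vertices of $Z$ have distinct atoms as homes. Choose $x\in V(C)\setminus Z$ whose home $B$ is deepest, and let $z,z'$ be its neighbors on $C$. One of them, say $z$, is not in $B$. Since $x$ and $z$ lie in a common piece, the home $A$ of $z$ is strictly below $B$ and contains $x$.

Let $y$ be the other neighbor of $z$ on $C$. It lies in $A$ or in a piece below $A$, and its home is no deeper than $B$. Hence $y$ lies in both $A$ and $B$. So $B$ shares the edge $xy$ with the atom $A$, and $xy$ is the only real edge of $B$. It follows that $z'\notin B$. The same argument now shows that the home of $z'$ contains a real edge of $B$, which must be $xy$. Thus two atoms share an edge, contrary to Definition 4.2. ∎

### 4.2. The basic constructions

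Each construction below starts with a colored graph $G$ and a set $E\subseteq E(G)$. It produces a colored graph $G'$ containing one or more *designated copies* of $G$. Edges in no designated copy are *new*. A set of edges of $G$ also denotes the union of its copies in $G'$. The following property will always be evident from the construction.

- **(P)** A vertex of a designated copy that is not an end of an edge of $E$ lies in no other designated copy and on no new edge.

Fix a neutral edge $x_jy_j$ of each $H_j$. A *$j$-blocker* on an edge $uv$ of color other than $j$ is a copy of $H_j-x_jy_j$ in color $j$, with $x_j=u$, $y_j=v$, and all other vertices fresh. By neutrality, adding a $j$-blocker keeps color $j$ free of $H_j$.

**Lemma 4.5** (Blocking). *Let $S\subsetneq[q]$. There is $G'\supseteq G$ in which every new edge has a color in $S$ and an end outside $G$, such that:*

1. *If a free coloring $\psi$ uses only colors from $S$ on the new edges, then there is a symmetry $\pi$, fixing all colors outside $S$, such that each $e\in E$ has $\psi(e)\notin S$ or $\psi(e)=\pi(\varphi(e))$.*
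2. *If $G$ has no copy of $H_j$ in color $j$ for any $j\in S$, then neither has $G'$.*
3. *Every small induced subgraph of $G'$ is a tree of pieces whose shared edges lie in $E$. One piece is a subgraph of $G$, and each other piece consists of new edges and at most one edge of $E$.*

*Proof.* Add a $j$-blocker on $e$ for all $e\in E$ and $j\in S\setminus\{\varphi(e)\}$. If there are none, take $G'=G$. Otherwise apply the induction hypothesis to $(H_j)_{j\in S}$, with $d=n+2$ and with one matching edge for each edge of a blocker, and identify the corresponding edges.

Part 2 follows from neutrality and (F3). In part 1, Remark 2.5 gives a symmetry $\pi$ such that $\psi$ colors every $j$-blocker with $\pi(j)$. So $\psi(e)\neq\pi(j)$ for all $j\in S\setminus\{\varphi(e)\}$. For part 3, let $|Y|\le n$. By (F1), each component of $G'[Y\setminus V(G)]$ has all its neighbors in $G$ among the ends of one edge of $E$. These components, together with those ends that lie in $Y$, are the additional pieces. ∎

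Call an edge $e$ *unspanned* if it forms no small cycle with a monochromatic path of a color other than $\varphi(e)$. The next construction is an amalgamation in the style of Nešetřil and Rödl [8].

**Lemma 4.6** (Amalgamation). *Suppose that $E\ne\emptyset$ and all edges of $E$ have color $l$. There is $G'$ without new edges such that:*

1. *Every $q$-coloring makes $E$ monochromatic in some designated copy.*
2. *Every small induced subgraph of $G'$ is a tree of pieces, each contained in a designated copy, whose shared edges lie in $E$.*
3. *If all edges of $E$ are unspanned in $G$, then every small 2-connected subgraph in one color $j\ne l$ lies in a designated copy.*

*Proof.* Apply Theorem 2.3 to the graph formed by $E$, with $r=q$ and $m=n^2$. Extend each member of the system to a copy of $G$, using fresh vertices. Two copies meet in at most one vertex or in a common edge of $E$, so $G'$ is a well-defined colored graph satisfying part 1. A small induced subgraph is covered by at most $n^2$ copies, and extending these to a forest of copies gives part 2.

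If a small cycle of color $j\ne l$ had an end cell, the chord in that cell would not be unspanned in its copy of $G$. So every such cycle lies in a piece, and Lemma 4.1 gives part 3. ∎

**Lemma 4.7** (Wiring). *Suppose that $E\neq\emptyset$ has no edge of color $l$, and let $F_j\subseteq E(H_j)$ be a forest for each $j$. There is a graph $G'$ that is a union of edge-disjoint designated copies of $G$ and of copies of the graphs $H_j$, called panels, at least one for each $j$. In a panel, the edges of $F_j$, called slots, are copies of one edge of $E$. The other edges are new and have color $l$. Moreover:*

1. *If a free coloring gives all new edges the same color $c$, then in some designated copy it gives no edge of $E$ color $c$.*
2. *Every small induced subgraph of $G'$ is a tree of pieces, each taken from a designated copy or a panel. Each shared edge is a slot of every panel containing it, and lies in at most one piece taken from a designated copy.*
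3. *Every small 2-connected subgraph in one color other than $l$ lies in a designated copy.*
4. *If $F_j=T_j$ for all $j$, then all new edges are unspanned.*

*Proof.* Let $k$ be the number of vertices covered by $E$. Let $\mathcal F_0$ be a $k$-uniform hypergraph with girth greater than $2n$ and chromatic number greater than $n$. Let $\mathcal F$ consist of $qn|E|$ disjoint copies of $\mathcal F_0$, and apply Theorem 2.3 with $r=|E|$ and $m=n^2$. On every hyperedge place a copy of $G$, sending the vertices covered by $E$ to the hyperedge in any order and using fresh vertices for the rest.

Fix a member $\mathcal F^*$ of the system. For $e\in E$, the copies of $e$ within one copy of $\mathcal F_0$ form a graph of chromatic number greater than $n$. This graph contains every small tree. For each pair $(e,j)$ we can therefore find $F_j$ among the copies of $e$ in $\mathcal F^*$, using a separate copy of $\mathcal F_0$ for each pair and each component. Complete each of these forests to a panel with fresh vertices and edges of color $l$. Do this for every member.

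By the girth condition, a hyperedge of $\mathcal F^*$ meets one of its panels in a slot or in at most one vertex. Two members meet in at most a hyperedge. So the two ends of an added edge lie together in no copy of $G$ and in no other panel, and $G'$ is well defined.

For part 1, suppose that every copy of $G$ has an edge $e\in E$ of color $c$, and label its hyperedge by $e$. Some member has a constant label $e$. Its panel for $(e,c)$ is then a copy of $H_c$ in color $c$, a contradiction.

For part 2, let $|Y|\le n$. First consider a panel $P$ of a member $\mathcal F^*$, together with the copies of $G$ on the copies of $\mathcal F_0$ used by $P$. The traces of these copies of $G$ on $Y\cup V(P)$ form no Berge cycle, since this set has at most $2n$ vertices. The slots in each copy of $\mathcal F_0$ form a connected graph. So we can list first $P$, then the copies carrying its slots, and then the remaining copies, in such a way that each trace meets the union of the earlier ones in a slot or in at most one vertex. Unused copies of $\mathcal F_0$ are handled likewise. Thus the traces on $Y$ of all panels and copies of $G$ belonging to $\mathcal F^*$ form a tree of pieces.

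Now cover $G'[Y]$ using at most $n^2$ members, and extend these to a forest of copies. The graph built on each member meets those built on its predecessors in at most one vertex or in a common copy of $G$. Join the decomposition trees accordingly, identifying the two nodes that represent a common copy. This proves part 2.

For part 3, consider a small cycle in one color other than $l$. A cell in a panel would consist of slots, which is impossible because the slots form a forest. As the copies of $G$ are edge-disjoint, there is just one cell, and it lies in such a copy. Now apply Lemma 4.1.

For part 4, suppose that a new edge forms a small cycle with a path in one color other than $l$. The cell containing the new edge lies in a panel, and all its other edges are slots. But every cycle of $H_j$ has two edges outside $T_j$. ∎

We combine the last two constructions as follows. Let $D\subseteq L$, and suppose that $E\ne\emptyset$ has no color in $D$. The *$D$-exclusion* on $E$ consists of one round for each $l\in D$. In that round, we wire $E$ together with the edges created in earlier rounds, using the forests $T_j$ and color $l$. We then amalgamate on the edges just created. If $D=\emptyset$, nothing is done.

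**Lemma 4.8** (Exclusion). *For every free coloring of the resulting graph there are $|D|$ colors in $L$, each used on a new edge, and a designated copy of $G$ in which none of them is used on $E$.*

*Proof.* The last amalgamation gives a copy in which the edges of the last round have one color $c$. We have $c\in L$, since for $j\notin L$ the panels for $H_j$ have no slots. The last wiring then gives a copy of the preceding graph in which $c$ occurs neither on $E$ nor on the edges of earlier rounds. Repeat the argument inside that copy. ∎

### 4.3. Forcing a coloring in one of many copies

To control color $q$, we maintain a set $W$ of edges with the following properties.

- **(W1)** If every edge of a small cycle lies in $W$ or has color $q$, then all or none of its edges lie in $W$.
- **(W2)** The edges of color $q$ outside $W$ contain no copy of $H_q$.
- **(W3)** The graph formed by $W$ is $(t,s)$-thin when exactly its edges of color $q$ are real.

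These properties exclude a copy of $H_q$ in color $q$. Indeed, any two edges of $H_q$ lie on a common cycle. By (W1) and (W2) the copy would lie in $W$, contradicting (W3).

**Lemma 4.9.** *Let $(S,D)$ be either $([q-1],\emptyset)$ or $([q]\setminus L,\,L\setminus\{q\})$. Let $G$ be a free colored graph with colors in $S\cup\{q\}$, and let $E\subseteq E(G)$. There are a colored graph $G'$ with designated copies of $G$ satisfying (P), and edge sets $\emptyset\ne R\subseteq W$, such that:*

1. *If a free coloring $\psi$ gives $R$ a single color $c$, then $c\in L$. If moreover $c\notin S$, there are a designated copy and a symmetry $\pi$, fixing all colors outside $S$, such that every $e\in E$ in this copy has $\psi(e)=c$ or $\psi(e)=\pi(\varphi(e))\in S$.*
2. *The edges of $R$ have color $q$ and are unspanned. For $j\ne q$, there is no copy of $H_j$ in color $j$.*
3. *The set $W$ satisfies (W1)–(W3), and the frames in (W3) can be chosen with no edge of $R$ in an atom.*

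*Proof.* We construct $G_1,\dots,G_6=G'$ in six steps.

- **Step 1.** Apply blocking to $E$ with the set $S$. Let $B_1$ be the set of new edges.
- **Step 2.** Wire $B_1$, if it is nonempty, using the forests $U_j$ and color $q$. Add an isolated edge of color $q$. Let $K$ be the set of edges created in this step.
- **Step 3.** Apply the $D$-exclusion to $E\cup B_1\cup K$.
- **Step 4.** Apply blocking to $K$ with the set $S$. Let $B_4$ be the set of new edges.
- **Step 5.** Apply the $D$-exclusion to $K\cup B_4$. Let $B_5$ be the set of new edges.
- **Step 6.** Wire $B_4\cup B_5$ using the forests $T_j$ and color $q$. Let $R$ be the set of new edges.

The set $B_4\cup B_5$ is nonempty because $S\cup D=[q-1]$. Put $W=K\cup B_4\cup B_5\cup R$. Property (P) is inherited from the individual steps.

*Part 1.* As in Lemma 4.8, we have $c\in L$. Suppose that $c\notin S$. For either choice of $(S,D)$, removing $|D|$ colors of $L\setminus\{c\}$ from $[q]$ leaves exactly $S\cup\{c\}$.

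Step 6 gives a copy of $G_5$ in which $\psi$ does not use $c$ on $B_4\cup B_5$. Inside it, Lemma 4.8 gives a copy of $G_4$ in which $K\cup B_4$ receives only colors from $S\cup\{c\}$. There $B_4$ receives only colors from $S$, so by Lemma 4.5 all of $K$ receives color $c$.

Inside this copy, Lemma 4.8 gives a copy of $G_2$ in which $|D|$ colors of $L$ are missing from $E\cup B_1\cup K$. None of them is $c$, so only $S\cup\{c\}$ is used on these edges. Step 2 now gives a copy of $G_1$ in which $B_1$ receives only colors from $S$. Lemma 4.5 yields the claim.

*Part 2.* The edges of $R$ are unspanned by Lemma 4.7(4), and so are the edges on which we amalgamate. For $j\in S$, Lemmas 4.5(2), 4.6(3), and 4.7(3) show that no step creates a copy of $H_j$ in color $j$.

For $l\in D$, declare exactly the edges of color $l$ real. Then $G_2$ and the additional pieces in Step 4 have no real edges. In a panel of Step 3, 5, or 6, the set of real edges is $T_j$, its complement, or empty. All these graphs are $t$-thin. By Observation 4.3, each successive graph is $t$-thin. Since $l\in L$, there is no copy of $H_l$ in color $l$.

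*Part 3.* We first show that every small cycle of color $q$ in $G_2$ lies in one piece. Otherwise it has an end cell, which consists of one slot and edges of color $q$. This cell is not in a panel, since each slot has an end in $Z_j$ and all panel edges at that end are slots. It is not in a copy of $G_1$ either, since each edge of $B_1$ has an end at which $G_1$ has no edge of color $q$.

By Lemma 4.1, every small 2-connected subgraph of color $q$ in $G_2$ therefore lies in a designated copy of $G$ or in the part $H_j-Z_j$ of a panel. By Lemmas 4.6(3) and 4.7(3), the same holds in $G_3$. So $K$ satisfies (W1) and (W2) in $G_3$. It also satisfies (W3): each block of a small subgraph of $K$ is $(t,s)$-thin by Lemma 4.4, and frames may be glued at vertices.

Start with $W=K$, and add all new edges to $W$ during Steps 4–6. In each blocking, wiring, or amalgamation, all shared edges lie in $W$. Each piece either comes from a copy of the preceding graph or has all its edges in $W$.

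Consider a cycle as in (W1) with an edge outside $W$. The cell containing this edge lies in a copy of the preceding graph. By (W1) for that graph, the cell has no edge in $W$. So it contains no chord and is the whole cycle. This preserves (W1) and, by Lemma 4.1, also (W2).

For (W3), restrict the pieces to $W$ and apply Observation 4.3.

- In Step 4 and in the wirings of Step 5, the additional pieces are 1-thin, and each shared edge lies in at most one piece from the preceding graph.
- In the amalgamations of Step 5 and in Step 6, all shared edges are virtual, so they lie in no atom.

Finally, the panels of Step 6 are $t$-thin, so their frames need no atoms, and no edge of $R$ lies in an atom. ∎

We use Lemma 4.9 twice. One application does the forcing, and the other identifies the color $c$.

**Proposition 4.10.** *Let $G$ be a free colored graph and $E\subseteq E(G)$. There is a free colored graph $G'$ with designated copies of $G$ satisfying (P) such that, for every free coloring $\psi$, there are a designated copy and a symmetry $\pi$ with $\psi=\pi\circ\varphi$ on $E$ in that copy.*

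*Proof.* Add a $q$-blocker on every edge of $E$ whose color is not $q$. Let $E^+$ consist of $E$ and the edges of these blockers. Apply Lemma 4.9 to $E^+$ with $(S,D)=([q-1],\emptyset)$, obtaining $(G^1,W^1,R^1)$.

Let $J$ be the disjoint union of all $H_j\not\cong H_q$, colored with $q$. It may be empty, and it is free by (2). Apply Lemma 4.9 to $J$ and $E(J)$ with the other choice of $(S,D)$, obtaining $(G^2,W^2,R^2)$.

Obtain $G'$ by amalgamating the disjoint union of $G^1$ and $G^2$ on $R=R^1\cup R^2$. By Lemma 4.6(3), no color $j\ne q$ contains $H_j$. Put $W=W^1\cup W^2$. All shared edges lie in $R\subseteq W$, so (W1) and (W2) persist as in the previous proof. They lie in no atom, so (W3) persists by Observation 4.3. Thus $G'$ is free.

Given a free coloring $\psi$, pass to a copy of $G^1\cup G^2$ in which $R$ has one color $c$. By Lemma 4.9(1) for $G^2$, we have $c\in L$, and some copy of $J$ is entirely of color $c$. Hence $H_c\cong H_q$. After composing $\psi$ with a symmetry, we may assume that $c=q$.

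Lemma 4.9(1) for $G^1$ now gives a copy in which every $e\in E^+$ has $\psi(e)=q$ or $\psi(e)=\pi(\varphi(e))$, where $\pi(q)=q$. In particular, all edges with $\varphi(e)=q$ receive color $q$. This includes the $q$-blockers, which prevent the other edges of $E$ from receiving color $q$. ∎

### 4.4. From many copies to one

The next gadget determines the color of an edge from the colors of edges disjoint from it. Its use of a hypergraph of large girth on the edges at one vertex follows Rödl and Siggers [11, Section 7].

**Lemma 4.11.** *For every color $i$ there is a colored graph $Q_i$ with an edge $uv$ of color $i$ such that:*

1. *Attaching $Q_i$ along $uv$ to an edge of color $i$ in a free colored graph gives a free colored graph.*
2. *If a free coloring $\psi$ equals $\pi\circ\varphi$ on $Q_i-\{u,v\}$ for a symmetry $\pi$, then $\psi(uv)=\pi(i)$.*

*Proof.* Let $\mathcal K$ be a $qn^3$-uniform hypergraph with girth greater than $n$ and chromatic number greater than $qn^2$. Fix a vertex $z_l$ of each $H_l$. For every $j\ne i$, do the following.

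Put one $j$-blocker on $uv$ for each vertex of $\mathcal K$. Consider the pairs $(f,l)$, where $f$ is an edge of $H_j-x_jy_j$ meeting $\{x_j,y_j\}$ and $l\ne j$. There are at most $qn^2$ such pairs. In each hyperedge of $\mathcal K$, reserve $\deg(z_l)$ blockers for each pair $(f,l)$, using disjoint sets for different pairs. For each reserved set add a *link*: a copy of $H_l-z_l$ in color $l$. The neighbors of $z_l$ are placed on the ends outside $\{u,v\}$ of the copies of $f$ in the reserved blockers, and all other vertices are fresh.

For part 1, adding the blockers preserves freeness. The links of color $l$ are vertex-disjoint from all other edges of color $l$. Links belonging to one hyperedge are disjoint, and each link meets each blocker at most once. A small cycle passing through several links would therefore give a Berge cycle of length at most $n$ in $\mathcal K$. So a copy of $H_l$ in the union of the links would lie in one link, which has too few vertices.

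For part 2 we may assume that $\pi$ is the identity. Suppose that $\psi(uv)=j\neq i$. Every $j$-blocker then has an edge $f$ with $\psi(f)=l\ne j$, and this edge meets $\{u,v\}$. Label the corresponding vertex of $\mathcal K$ by $(f,l)$. Some hyperedge has a constant label $(f,l)$. Its link for this pair, together with the copies of $f$, is a copy of $H_l$ in color $l$, a contradiction. ∎

*Proof of Theorem 2.4.* Put $m=d+n$, $E_0=M$, and $V_0=V(M)$. For $r=1,\dots,m$, attach a copy of $Q_{\varphi(e)}$ to every $e\in E_{r-1}$. Let $V_r$ be the set of vertices added in this round, and let $E_r$ be the set of edges inside $V_r$. The resulting graph $G$ is free, and its edges join vertices of equal or consecutive layers $V_r$. By Lemma 4.11, a free coloring that equals $\pi\circ\varphi$ on $E_m$ also does so on $M$.

Apply Proposition 4.10 to $G$ and $E_m$, obtaining $G'$. Form $\Gamma$ by identifying all designated copies of $M$. By (P), the layers $V_1,\dots,V_{m-1}$ of different copies are disjoint and meet no edges outside their own copy. A path between distinct edges of $M$ must therefore reach a layer $V_m$, which gives (F1).

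Every small connected subgraph of $G'$ meets at most one copy of $M$, so it survives the identification. Hence a free coloring of $\Gamma$ induces a free coloring of $G'$. In some designated copy it equals $\pi\circ\varphi$ on $E_m$, and therefore on $M$. This is (F2).

For (F3), identify the edges of $M$ with edges of a free colored graph $G^*$, and suppose that there is a copy of $H_j$ in color $j$. If it avoids $V(G^*)$, it lies in $G'$, which is free. Otherwise it lies in the union of $G^*$ and the layers $V_1,\dots,V_n$ of all copies. This union arises from $G^*$ by repeatedly attaching graphs $Q_i$, so it is free by Lemma 4.11. Both cases are impossible, and the induction is complete. ∎

## 5. Conclusion

Our results leave two questions open. The first is whether Theorem 1.1 extends to connected graphs with cut vertices. The wiring construction glues many gadgets at single vertices, and it is 2-connectivity that makes this harmless. The second concerns tuples of 2-connected graphs in which some member has no neutral edge. Theorem 1.1 shows that the gadgets required in Definition 2.1 cannot all be safe, but it does not decide whether they exist for every such tuple once safety is dropped.
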